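\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{An explicit incongruent equipartition of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of R.\ Nandakumar led Frettl\"oh and Richter to prove that the plane has a vertex-to-vertex tiling by pairwise incongruent triangles of unit area and bounded perimeter. We give a short proof of this theorem in which every parameter is explicit. Incongruence is read off from the heights of the vertices alone, and no genericity argument is needed. The method also gives a short proof of their later result that the triangles can be almost equilateral.
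\end{abstract}

\maketitle

\section{Introduction}

A tiling whose tiles all have different shapes is easy to draw, but it can be hard to find one once the tiles must agree in some other respect. Several problems of this kind come from the blog of R.\ Nandakumar \cite{n}. One of them is the following.

\begin{quest}\label{q:equal}
Do there exist pairwise incongruent triangles, all with one area and one perimeter, that tile the plane?
\end{quest}

Kupavskii, Pach and Tardos \cite{kpt1} proved that the answer is no. Nandakumar also proposed a relaxed version.

\begin{quest}\label{q:bounded}
Does the answer change if the perimeters are only required to have a common upper bound?
\end{quest}

It does. Frettl\"oh \cite{f} described a construction, and a complete proof was given in \cite{kpt2}. Those tilings are not vertex-to-vertex. Frettl\"oh and Richter \cite{fr1} then obtained vertex-to-vertex tilings, and in \cite{fr2} they refined their argument to make the tiles almost equilateral. To our knowledge these are the only earlier proofs in the vertex-to-vertex case.

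The purpose of this note is a simpler proof of the main theorem of \cite{fr1}, which is Theorem~\ref{thm:main} below. We keep the plan of that paper: tile one strip by two rows of triangles, and stack reflected and sheared copies of it. Apart from the way it is started, our recursion for the strip is also theirs.

Much of the work in \cite{fr1} goes into incongruence. The strip there is mirror symmetric, so each tile has to be compared with its mirror image. This is done with an auxiliary tiling for a critical parameter, a study of the vertex coordinates as rational functions of the parameter, and a countability argument. A second countability argument then selects the shears one after another. Three observations replace these steps and shorten the rest.
\begin{itemize}
\item[(i)] After a shear by a power of a transcendental number, the length of an edge reveals its vertical extent. Hence only the heights of the vertices have to be compared.
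\item[(ii)] If each half of the strip begins with a triangle that spans its full width, the two halves can be chosen independently. We give one half rational heights and the other irrational heights.
\item[(iii)] Each new inner vertex lies on a median of a triangle whose area is found by counting tiles. This gives the recursion for the heights without solving any equations.
\end{itemize}
Using a transcendental number in place of a generic choice is, of course, a standard device. Vertical widths of tiles already occur in one case distinction in \cite{fr1}, and the area count in (iii) is a geometric form of an identity used in \cite{fr1,fr2}. No result of those papers is assumed.

The rest of this section fixes notation and makes (i) precise. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:regular}, which is not needed for that proof, treats the refinement from \cite{fr2}.

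\subsection{Notation}
A \emph{tiling} of a subset of $\R^2$ is a family of triangles, called \emph{tiles}, with disjoint interiors whose union is that set. It is \emph{vertex-to-vertex (vtv)} if any two tiles that meet do so in a common vertex or a common edge. It is an \emph{equipartition} if all tiles have area $1$. Congruence allows reflections. See \cite{gs} for background.

The \emph{rise} of an edge is the absolute difference of the second coordinates of its endpoints. The \emph{profile} of a triangle is the unordered triple of the rises of its edges. Profiles are preserved by translations and by reflections in horizontal or vertical lines.

\subsection{Stacking a strip}\label{sec:stack}
Let $\T$ be a vtv equipartition of a strip $\R\times[-c,c]$. Reflecting it repeatedly in the boundary lines gives an equipartition $\U$ of the plane. It is vtv, because neighbouring strips are mirror images of each other. Number the strips $S_1,S_2,\ldots$ in any order. For $\tau\in(0,1)$ put
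\[
\Phi_\tau(x,y)=(x+f(y),\,y),
\]
where $f$ is the continuous function with $f(0)=0$ that has slope $\tau^k$ on the interval of heights occupied by $S_k$. The map $\Phi_\tau$ is a homeomorphism of the plane, and on each strip it is affine and preserves area. So $\Phi_\tau(\U)$ is again a vtv equipartition.

\begin{lem}\label{lem:stack}
Suppose that the tiles of $\T$ have pairwise different profiles, that their vertices have coordinates in a field $K\subseteq\R$, and that $\tau$ is transcendental over $K$. Then the tiles of $\Phi_\tau(\U)$ are pairwise incongruent.
\end{lem}

\begin{proof}
An edge of a tile of $\U$ in $S_k$ is given by a vector $(u,v)\in K^2$. Its image has squared length
\[
(u+\tau^kv)^2+v^2=v^2\tau^{2k}+2uv\,\tau^k+(u^2+v^2).
\]
Since $\tau$ is transcendental over $K$, this number determines the polynomial in $\tau$ on the right. The polynomial is constant exactly if $v=0$. Otherwise its leading term determines both $|v|$ and $k$. Every triangle has an edge with $v\ne0$. Hence the edge lengths of a tile of $\Phi_\tau(\U)$ determine its strip and its profile, and these determine the tile.
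\end{proof}

\section{An explicit vtv equipartition into triangles}\label{sec:main}

\begin{thm}\label{thm:main}
The plane has a vertex-to-vertex tiling by pairwise incongruent triangles of unit area whose perimeters are at most $28$.
\end{thm}

\begin{proof}
We tile the half-strip $S^+=[0,\infty)\times[-1,1]$ from left to right, starting from a parameter
\[
s\in\Big\{\frac12,\ \frac1{\sqrt3}\Big\}.
\]
Lemma~\ref{lem:heights} controls the heights of the vertices and Lemma~\ref{lem:size} the size of the tiles. The two values of $s$ then give the two halves of a strip to which Lemma~\ref{lem:stack} applies.

The vertices are called $A_i=(a_i,1)$, $B_i=(b_i,-1)$ and $M_i=(x_i,y_i)$, where $i\ge0$. The first tile has the vertices $A_0=(0,1)$, $B_0=(0,-1)$ and $M_0=(1,s)$, so its area is $1$. Before step $i$, the part of $S^+$ to the left of the path $A_iM_iB_i$ is covered by $4i+1$ tiles. Step $i$ adds four more, in two moves; see Figure~\ref{fig:step}.

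\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\coordinate (A0) at (0,1);
\coordinate (B0) at (0,-1);
\coordinate (M0) at (1,0.577);
\coordinate (A1) at (4.732,1);
\coordinate (B1) at (1.268,-1);
\coordinate (M1) at (2.333,0.192);
\coordinate (N0) at (3,0);
\fill[black!12] (A1)--(M0)--(B1)--cycle;
\draw (5.4,1)--(A0)--(B0)--(5.4,-1);
\draw (A0)--(M0)--(B0) (A1)--(M0)--(B1) (A1)--(M1)--(B1) (M0)--(M1);
\draw[dashed] (A1)--(B1) (M1)--(N0);
\foreach \p in {A0,B0,M0,A1,B1,M1,N0} {\fill (\p) circle (0.025);}
\node[above] at (A0) {$A_0$};
\node[above] at (A1) {$A_1$};
\node[below] at (B0) {$B_0$};
\node[below] at (B1) {$B_1$};
\node[above] at (M0) {$M_0$};
\node[above] at (M1) {$M_1$};
\node[below right] at (N0) {$N_0$};
\end{tikzpicture}
\caption{The first tile and step $0$ for $s=1/\sqrt3$. The triangle $G_0$ is shaded.}
\label{fig:step}
\end{figure}

\emph{First move.} Add the tiles $A_iA_{i+1}M_i$ and $B_iB_{i+1}M_i$, both of area $1$. That is, put
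\begin{equation}\label{eq:ab}
a_{i+1}=a_i+\frac{2}{1-y_i},\qquad b_{i+1}=b_i+\frac{2}{1+y_i}.
\end{equation}
Let $h_i$ be the horizontal distance from $M_i$ to the line $A_{i+1}B_{i+1}$, counted as positive if $M_i$ is on the left. As the strip has width $2$, this is also the signed area of the triangle $G_i=A_{i+1}M_iB_{i+1}$. It therefore equals the area of the trapezoid $A_0B_0B_{i+1}A_{i+1}$ minus the area $4i+3$ tiled so far. The trapezoid has area $a_{i+1}+b_{i+1}=\sum_{j=0}^i 4/(1-y_j^2)$, so
\begin{equation}\label{eq:h}
h_i=1+\sum_{j=0}^{i}\frac{4y_j^2}{1-y_j^2}.
\end{equation}

\emph{Second move.} Let $N_i$ be the midpoint of $A_{i+1}B_{i+1}$. Put
\[
M_{i+1}=M_i+\frac{2}{h_i}(N_i-M_i),
\]
and add the tiles $A_{i+1}M_iM_{i+1}$ and $B_{i+1}M_iM_{i+1}$. The median $M_iN_i$ halves $G_i$, so both have area $\frac{2}{h_i}\cdot\frac{h_i}{2}=1$. Since $N_i$ has height $0$,
\begin{equation}\label{eq:y}
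y_{i+1}=\Big(1-\frac{2}{h_i}\Big)y_i.
\end{equation}

\begin{lem}\label{lem:heights}
For all $i\ge0$ we have $2<h_i<4$ and $0<y_{i+1}<y_i/2$, and $y_i/s$ is rational.
\end{lem}

\begin{proof}
Assume inductively that $0<y_j\le 2^{-j}s$ and $y_j/s\in\Q$ for $j\le i$. From \eqref{eq:h} and $\frac14\le s^2\le\frac13$ we get
\[
\frac73\le1+\frac{4s^2}{1-s^2}\le h_i\le1+6s^2\sum_{j=0}^\infty4^{-j}\le\frac{11}3 .
\]
Also $h_i\in\Q$, because $s^2\in\Q$. Now \eqref{eq:y} gives $0<y_{i+1}<y_i/2$ and $y_{i+1}/s\in\Q$.
\end{proof}

In particular, $M_{i+1}$ is an interior point of $G_i$. So every step can be carried out, and its four tiles fill the region between the paths $A_iM_iB_i$ and $A_{i+1}M_{i+1}B_{i+1}$.

\begin{lem}\label{lem:size}
The tiles form a vtv equipartition $\T(s)$ of $S^+$. Each of them lies in a translate of $[0,11]\times[-1,1]$ by a horizontal vector.
\end{lem}

\begin{proof}
By \eqref{eq:ab} and Lemma~\ref{lem:heights} we have $1<b_{i+1}-b_i<2$ and
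\[
0\le a_i-b_i=\sum_{j<i}\frac{4y_j}{1-y_j^2}\le 6s\sum_{j=0}^\infty2^{-j}=12s<7 .
\]
Thus $A_i,B_i,A_{i+1},B_{i+1}$ lie in the rectangle $[b_{i+1}-4,\,b_{i+1}+7]\times[-1,1]$. So does $M_i$, because $0<h_i<4$, and so does $M_{i+1}\in G_i$. Hence this rectangle contains the tiles of step $i$, and for $i=0$ also the first tile. Since $b_i\to\infty$, the paths $A_iM_iB_i$ move off to infinity, and the tiles cover $S^+$. Tiles are always attached along entire edges, so the tiling is vtv.
\end{proof}

Let $\T$ be the union of $\T(1/2)$ and the mirror image of $\T(1/\sqrt3)$ in the vertical axis; see Figure~\ref{fig:strip}. The two halves meet in the common edge $A_0B_0$ of their first tiles. So $\T$ is a vtv equipartition of $\R\times[-1,1]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\clip (-6,-1) rectangle (7,1);
\draw (0,1)--(1,.5)--(4,1)--(2.429,.071)--(6.154,1)--(4.339,.011)--(8.176,1)--(6.325,.002)--(10.179,1);
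\draw (0,-1)--(1,.5)--(1.333,-1)--(2.429,.071)--(3.2,-1)--(4.339,.011)--(5.179,-1)--(6.325,.002)--(7.176,-1);
\draw (1,.5)--(2.429,.071)--(4.339,.011)--(6.325,.002)--(8.323,0);
\draw (0,1)--(-1,.577)--(-4.732,1)--(-2.333,.192)--(-7.209,1)--(-4.073,.070)--(-9.360,1)--(-5.972,.026)--(-11.414,1);
\draw (0,-1)--(-1,.577)--(-1.268,-1)--(-2.333,.192)--(-2.945,-1)--(-4.073,.070)--(-4.814,-1)--(-5.972,.026)--(-6.763,-1);
\draw (-1,.577)--(-2.333,.192)--(-4.073,.070)--(-5.972,.026)--(-7.934,.010);
\end{scope}
\draw (-6,1)--(7,1) (-6,-1)--(7,-1);
\draw[very thick] (0,-1)--(0,1);
\node[below] at (-3,-1) {$s=1/\sqrt3$};
\node[below] at (3.5,-1) {$s=1/2$};
\end{tikzpicture}
\caption{The tiling $\T$. Its inner vertices have irrational heights on the left and rational heights on the right.}
\label{fig:strip}
\end{figure}

\begin{lem}\label{lem:profiles}
The tiles of $\T$ have pairwise different profiles.
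\end{lem}

\begin{proof}
The profiles in $\T(s)$ are as follows, with the largest rise listed last.
\[
\begin{array}{l|ccc}
\text{tile}&\multicolumn{3}{c}{\text{profile}}\\ \hline
A_0B_0M_0&1-y_0&1+y_0&2\\
A_iA_{i+1}M_i&0&1-y_i&1-y_i\\
B_iB_{i+1}M_i&0&1+y_i&1+y_i\\
A_{i+1}M_iM_{i+1}&y_i-y_{i+1}&1-y_i&1-y_{i+1}\\
B_{i+1}M_iM_{i+1}&y_i-y_{i+1}&1+y_{i+1}&1+y_i
\end{array}
\]
Since $1>y_0>y_1>\cdots>0$, the largest rise and the presence or absence of a zero identify the tile within its half. For $s=1/2$ all rises are rational. For $s=1/\sqrt3$ each $y_i$ is a nonzero rational multiple of $s$, so every profile has an irrational entry.
\end{proof}

All vertices of $\T$ have coordinates in $\Q(\sqrt3)$. By Lemma~\ref{lem:stack} with $\tau=1/\pi$, the tiles of the vtv equipartition $\Phi_{1/\pi}(\U)$ are pairwise incongruent. The shears increase horizontal extents by at most $2/\pi<1$. So each tile lies in a $12\times2$ rectangle and has perimeter at most $28$. This proves Theorem~\ref{thm:main}.
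\end{proof}

\section{Vtv equipartitions close to the regular tiling}\label{sec:regular}

The same two moves, started near the middle line of the strip, give Theorem~1 of \cite{fr2}. As in that paper, the heights now alternate in sign. A single monotone quantity takes the place of the estimates made there.

\begin{thm}\label{thm:regular}
Let $\varepsilon>0$. The vertices of the vtv equipartition of the plane into equilateral triangles can be moved by less than $\varepsilon$ so as to give a vtv equipartition into pairwise incongruent triangles, none of them equilateral.
\end{thm}

\begin{proof}
Let $t>0$ be small and transcendental. For $\sigma\in\{1,-1\}$ run the construction of Section~\ref{sec:main} from $M_0=(1+\sigma t^2)\cdot(1,t)$. The first tile now has area $1+\sigma t^2$, which we correct later. With $u_i=y_i^2/(1-y_i^2)$, formulas \eqref{eq:h} and \eqref{eq:y} become
\begin{equation}\label{eq:e}
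h_i=1+e_i,\qquad e_i=-\sigma t^2+4(u_0+\cdots+u_i),\qquad y_{i+1}=-\frac{1-e_i}{1+e_i}\,y_i .
\end{equation}

\begin{lem}\label{lem:close}
For small $t$ the construction gives a vtv tiling of $S^+$. The points $A_i$, $B_i$, $M_i$ are within $O(t)$ of $(2i,1)$, $(2i,-1)$, $(2i+1,0)$, respectively, uniformly in $i$.
\end{lem}

\begin{proof}
We have $u_0=t^2+O(t^4)$ and $e_0=(4-\sigma)t^2+O(t^4)$. So $0<2u_0\le e_0$ and $e_0^2+4u_0<1$ for small $t$. Suppose that $e_0\le\cdots\le e_i<1$. Then $y_0,\ldots,y_{i+1}$ alternate in sign and decrease in absolute value. Hence $4u_{i+1}\le4u_0\le2e_i$, and $u_i/u_{i+1}\ge y_i^2/y_{i+1}^2\ge1+4e_i$. It follows that
\[
e_{i+1}^2-e_i^2=4u_{i+1}(2e_i+4u_{i+1})\le16e_iu_{i+1}\le4(u_i-u_{i+1}).
\]
Thus $e_i^2+4u_i$ does not increase, and by induction $0<e_i\le(e_0^2+4u_0)^{1/2}<1$ for all $i$. In particular, $e_i=O(t)$ uniformly.

As $1<h_i<2$, the point $M_{i+1}$ now lies beyond $N_i$. The second move adds the convex quadrangle $A_{i+1}M_iB_{i+1}M_{i+1}$, which lies in the strip and to the right of all earlier tiles. By \eqref{eq:ab},
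\[
a_i+b_i=4i+4\sum_{j<i}u_j=4i+O(t),\qquad a_i-b_i=\sum_{j<i}\frac{4y_j}{1-y_j^2}=O(t),
\]
since the last sum is alternating with decreasing terms. Finally, $|y_i|\le y_0$, and $M_i$ lies at horizontal distance $1+O(t)$ to the left of $A_{i+1}B_{i+1}$. This gives the positions of the vertices, and shows that the tiles cover $S^+$.
\end{proof}

\begin{lem}\label{lem:distinct}
The numbers $|y_i|$, for $i\ge0$ and both signs $\sigma$, are nonzero and pairwise different.
\end{lem}

\begin{proof}
By \eqref{eq:e}, the positive number $|y_i|=(-1)^iy_i$ is given by a rational function of $t$ with rational coefficients. Expand these functions at $0$, for fixed $i$. Induction gives $e_i=(4i+4-\sigma)t^2+O(t^4)$ and
\[
(-1)^iy_i=t+\Big(\sigma-2\sum_{j<i}(4j+4-\sigma)\Big)t^3+O(t^5)=t+(1+m-m^2)\,t^3+O(t^5),
\]
where $m=\sigma(2i+1)$. Different pairs $(i,\sigma)$ give different odd integers $m$, and $m-m^2$ is injective on the odd integers. So the rational functions are pairwise different, and so are their values at a transcendental number.
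\end{proof}

Rotate the tiling for $\sigma=-1$ by $180^\circ$ about the origin, and join it to the tiling for $\sigma=1$. The two first tiles form a quadrangle with diagonal $A_0B_0$. Replace this diagonal by the other one, which runs from $-(1-t^2)\cdot(1,t)$ through the origin to $(1+t^2)\cdot(1,t)$. Each of the two new tiles has area $\frac12(1-t^2)+\frac12(1+t^2)=1$. We obtain a vtv equipartition of $\R\times[-1,1]$ that is within $O(t)$ of the tiling by two rows of isosceles right triangles.

Every tile touches exactly one boundary line and has one or two vertices in the interior of the strip. Its two largest rises are the distances of these vertices from that line, and its third rise is $O(t)$. By Lemma~\ref{lem:distinct}, each such distance identifies both the vertex and the line. Hence the profiles are pairwise different.

Now apply $(x,y)\mapsto(3^{-1/4}x,\,3^{1/4}y)$, which preserves area and makes the right triangles equilateral. The coordinates of the vertices generate a countable field, so Lemma~\ref{lem:stack} applies with $c=3^{1/4}$ and with arbitrarily small values of $\tau$. The map $\Phi_\tau$ moves each point by at most $2c\tau/(1-\tau)$. For small $t$ and $\tau$, every vertex has therefore moved by less than $\varepsilon$ in total. Finally, by the proof of Lemma~\ref{lem:stack}, an equilateral tile would have three equal rises. This is impossible, since the largest rise of a triangle is positive and is the sum of the other two.
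\end{proof}

\begin{thebibliography}{9}

\bibitem{f} D.~Frettl\"oh, Noncongruent equidissections of the plane, in: \emph{Discrete Geometry and Symmetry}, Springer Proc. Math. Stat. 234, Springer, 2018; arXiv:1603.09132.

\bibitem{fr1} D.~Frettl\"oh, C.~Richter, Incongruent equipartitions of the plane, \emph{European J. Combin.} 87 (2020), 103129; arXiv:1905.08144.

\bibitem{fr2} D.~Frettl\"oh, C.~Richter, Incongruent equipartitions of the plane into quadrangles of equal perimeters, \emph{J. Combin. Theory Ser. A} 182 (2021), 105461; arXiv:2004.01034.

\bibitem{gs} B.~Gr\"unbaum, G.~C.~Shephard, \emph{Tilings and Patterns}, Freeman, New York, 1987.

\bibitem{kpt1} A.~Kupavskii, J.~Pach, G.~Tardos, Tilings with noncongruent triangles, \emph{European J. Combin.} 73 (2018), 72--80; arXiv:1711.04504.

\bibitem{kpt2} A.~Kupavskii, J.~Pach, G.~Tardos, Tilings of the plane with unit area triangles of bounded diameter, \emph{Acta Math. Hungar.} 155 (2018), 175--183; arXiv:1712.03118.

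\bibitem{n} R.~Nandakumar, Filling the plane with non-congruent pieces, blog entries of December 2014, January 2015 and June 2016, \texttt{http://nandacumar.blogspot.com}.

\end{thebibliography}

\end{document}
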